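# Bounds on CPT-even dimension-five nonminimal couplings between electrons and photons from PeV gamma rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best direct limits on the axial and non-axial CPT-even nonminimal couplings built from a rank-2 tensor $T_{\mu\nu}$ come from the electric and magnetic dipole moments (EDM and MDM) of the electron. We show that these couplings add to the $\gamma\gamma\to e^+e^-$ cross section a term that grows as the fourth power of the gamma-ray energy at fixed center-of-mass energy, and we obtain the cross section in closed form. The PeV photons received from Cygnus X-3 through the microwave background then constrain all 18 observable Lorentz-violating components. Taken one at a time, fourteen are limited at $(0.6\text{–}2)\times10^{-16}\ \mathrm{GeV}^{-1}$ and four at about $2\times10^{-15}\ \mathrm{GeV}^{-1}$ (95% C.L.). The non-axial limits are five to six orders of magnitude below those from Penning traps. The axial limits reach components that time-averaged EDM data miss, and they improve moderately on the HfF$^+$ result for the isotropic component. The analysis is perturbative, and we discuss its range of validity.

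## I. Introduction

The dipole moments of the electron provide some of the sharpest tests of spacetime symmetries. An EDM violates $P$ and $T$, and the present limit is $|d_e|<4.1\times10^{-30}\,e\cdot\mathrm{cm}=6.3\times10^{-17}\ \mathrm{GeV}^{-1}$ at 90% C.L. [1]. The MDM has been measured to 0.13 parts per trillion [2]. Both quantities respond to Lorentz-violating (LV) backgrounds, which are described in general by the Standard-Model Extension (SME) [3,4].

A CPT-even dimension-five coupling between the electron spin and the field strength was introduced in Ref. [5], and its axial partner in Ref. [6]. Araujo, Casana and Ferreira [7] then proposed the couplings studied here,

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\bar\Psi\Big[i\gamma^\mu D_\mu-m+\big(\lambda_1'T'_{\mu\nu}-i\lambda_1T_{\mu\nu}\gamma_5\big)F^{\nu}{}_{\beta}\,\sigma^{\mu\beta}\Big]\Psi , \tag{1}
$$

with $D_\mu=\partial_\mu+ieA_\mu$. We let the axial tensor $T_{\mu\nu}$ and the non-axial tensor $T'_{\mu\nu}$ be independent. Their main results were $|\lambda_1T_{00}|\le3.8\times10^{-16}\ \mathrm{GeV}^{-1}$ from the EDM and $|\lambda_1'T'_{ii}|\le3.5\times10^{-11}\ \mathrm{GeV}^{-1}$ from the MDM. These figures correspond to $e^2=\alpha$. With $e^2=4\pi\alpha$, as used here, they become $1.3\times10^{-15}$ and $1.2\times10^{-10}\ \mathrm{GeV}^{-1}$. The limits proposed in Ref. [7] for off-diagonal components were conditional on a new type of experiment.

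Ding and Kostelecký [8] embedded Eq. (1) in the general SME coefficient $H_F^{(5)\mu\nu\alpha\beta}$. Sidereal analyses of Penning-trap data constrain four non-axial components at $(1\text{–}4)\times10^{-10}\ \mathrm{GeV}^{-1}$ [9], while collider data reach only $10^{-3}\ \mathrm{GeV}^{-1}$ [10]. There is also an indirect estimate of $10^{-12}\ \mathrm{GeV}^{-1}$, based on a divergent one-loop term in the photon action [11].

Gamma-ray absorption is a well-known probe of LV dispersion relations [12], and the corresponding pair-production cross sections were studied in Refs. [13,14]. The LHAASO Collaboration has detected photons of up to 3.7 PeV from Cygnus X-3 [15] and has used them to constrain photon decay [16]. Those analyses do not apply to Eq. (1), which leaves free propagation unchanged at tree level.

In this letter we show that absorption nevertheless tests Eq. (1), through the interaction vertex. A PeV photon colliding with the cosmic microwave background (CMB) makes a pair whose rest frame has a Lorentz factor of order $10^9$. In that frame a rank-2 background is magnified by about $10^{18}$. For a photon of momentum $k^\mu=E\ell^\mu$, with $\ell^0=1$ in the Sun-centered frame, the effect depends only on

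$$
h=\lambda_1T_{\mu\nu}\ell^\mu\ell^\nu,\qquad h'=\lambda_1'T'_{\mu\nu}\ell^\mu\ell^\nu . \tag{2}
$$

Since $\ell$ is null, only the symmetric traceless parts $S_{\mu\nu}$ and $S'_{\mu\nu}$ of the two tensors enter. As Table I shows, these parts carry all the observable Lorentz violation.

| Part of each tensor | Components | Role |
|---|---|---|
| trace | 1 | Lorentz-invariant EDM or anomalous MDM |
| antisymmetric | 6 | removable at first order (Sec. IV B) |
| symmetric traceless | 9 | LV, constrained in Sec. III |

*Table I. Content of the axial and non-axial couplings.*

After deriving the cross section and the optical depth, we obtain $|h|<0.8\times10^{-16}\ \mathrm{GeV}^{-1}$ for the axial coupling alone. When both couplings are present, we obtain $(h^2+h'^2)^{1/2}<1.1\times10^{-16}\ \mathrm{GeV}^{-1}$.

## II. The axial and non-axial couplings in photon absorption

We take Eq. (1) to be the only source of Lorentz violation, meaning that the renormalized dispersion relations are the usual ones. We write $\hat a=\gamma^\mu a_\mu$.

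### A. The vertex of a high-energy photon

Consider $\gamma(k,\epsilon)+\gamma(k',\epsilon')\to e^-(p)+e^+(q)$, where $k'$ is a CMB photon and $s=2k\cdot k'$. Define $n=2k'/s$, so that $n^2=0$ and $n\cdot k=1$. Let $t_1,t_2$ be orthonormal spacelike vectors orthogonal to $k$ and $n$. We choose both polarizations in their plane, and use boldface for components in that plane.

Applying $g^{\mu\nu}=n^\mu k^\nu+k^\mu n^\nu-t_a^\mu t_a^\nu$ to both indices of the background gives

$$
T^{\mu\nu}=(T_{\alpha\beta}k^\alpha k^\beta)\,n^\mu n^\nu+\dots \tag{3}
$$

The scalar coefficients can be evaluated in the Sun's frame, where $k\sim E$, $n\sim1/E$ and $t_a\sim1$. (This estimate fails for nearly parallel photons, but those collisions lie below threshold.) In the center-of-mass frame, $k\sim\sqrt s$ and $n\sim1/\sqrt s$. The displayed term is therefore of order $TE^2/s$ in that frame. Every other term is smaller by at least one factor of $\sqrt s/E\sim10^{-9}$, and we drop them.

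The retained term couples to $n_\nu F^\nu{}_\beta$. This vanishes for the CMB photon, whose vertex remains $e\hat\epsilon'$. For the high-energy photon it equals $-i\epsilon_\beta$.

We now use $n_\mu\sigma^{\mu\beta}\epsilon_\beta=i\hat n\hat\epsilon$ and $-i\gamma_5\hat n\hat\epsilon=\hat n\hat\epsilon_R$, where $\epsilon_R$ is $\epsilon$ rotated by $90^\circ$ in the transverse plane. The second identity follows from $\gamma_5\hat n=\pm i\hat n\hat t_1\hat t_2$, and the sense of the rotation will not matter. The vertex of the high-energy photon becomes

$$
\Gamma=e\hat\epsilon-\hat n\hat w,\qquad \mathbf w=E^2\,(h'\boldsymbol\epsilon+h\,\boldsymbol\epsilon_R). \tag{4}
$$

The rotation is a real antisymmetric matrix. Hence every unit polarization vector, real or complex, gives

$$
|\mathbf w|^2=E^4(h^2+h'^2),\qquad \mathrm{Re}\,(\boldsymbol\epsilon\cdot\mathbf w^*)=E^2h' . \tag{5}
$$

### B. The cross section

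We use the light-front fractions [17] $z=n\cdot p$ and $\bar z=n\cdot q=1-z$. The transverse momenta are opposite, with $\mathbf p^2=sz\bar z-m^2$. Up to a phase, the two tree diagrams give

$$
\mathcal M=e\,\bar{\mathsf u}(p)\left[\hat\epsilon'\,\frac{\hat p-\hat k'+m}{sz}\,\Gamma+\Gamma\,\frac{\hat k'-\hat q+m}{s\bar z}\,\hat\epsilon'\right]\mathsf v(q). \tag{6}
$$

The Dirac equation implies $\bar{\mathsf u}\hat\epsilon'(\hat p+m)=2\epsilon'\!\cdot p\,\bar{\mathsf u}$ and $(m-\hat q)\hat\epsilon'\mathsf v=-2\epsilon'\!\cdot q\,\mathsf v$. Since $\hat k'\propto\hat n$, the matrix $\hat k'$ annihilates $\hat n\hat w$ from either side. Thus

$$
\mathcal M=e\,\bar{\mathsf u}\,(J\,\Gamma+X)\,\mathsf v,\qquad
J=\frac{2\epsilon'\!\cdot p}{sz\bar z},\qquad
X=\frac e2\left(\frac{\hat\epsilon\hat n\hat\epsilon'}{\bar z}-\frac{\hat\epsilon'\hat n\hat\epsilon}{z}\right). \tag{7}
$$

The spin sums that involve $w$ are

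$$
\begin{aligned}
\mathrm{tr}\big[(\hat p+m)\,\hat n\hat w\,(\hat q-m)\,\hat w^*\hat n\big]&=8z\bar z\,|\mathbf w|^2,\\
\mathrm{tr}\big[(\hat p+m)\,\hat\epsilon\,(\hat q-m)\,\hat w^*\hat n\big]&=4m\,\boldsymbol\epsilon\cdot\mathbf w^*,\\
\mathrm{tr}\big[(\hat p+m)\,X\,(\hat q-m)\,\hat w^*\hat n\big]&=0 ,
\end{aligned} \tag{8}
$$

where $\hat w^*=\gamma^\mu w^*_\mu$. The first follows from $\hat n\hat p\hat n=2z\hat n$ and $\hat n^2=0$. In the other two, only the terms linear in $m$ contain an even number of gamma matrices. They add up to $4m(z+\bar z)\,\boldsymbol\epsilon\cdot\mathbf w^*$ in the second trace. They vanish in the third because $\hat nX=X\hat w^*\hat n=0$.

Averaging over two linear polarizations $\epsilon'$ turns $J^2$ into $2\mathbf p^2/(sz\bar z)^2$. With $d\sigma/dz=\overline{|\mathcal M|^2}/16\pi s$, we find

$$
\frac{d\sigma}{dz}=\frac{d\sigma_{\rm BW}}{dz}+\frac{4\alpha}{s^3}\,\frac{sz\bar z-m^2}{z^2\bar z^2}\Big[z\bar z\,|\mathbf w|^2-em\,\mathrm{Re}\,(\boldsymbol\epsilon\cdot\mathbf w^*)\Big], \tag{9}
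$$

where $\sigma_{\rm BW}$ is the Breit–Wheeler cross section [18].

Set $s=4m^2\cosh^2\chi$ and $v=\tanh\chi$. The allowed range is $|2z-1|\le v$, over which

$$
\int dz=v,\qquad\int\frac{dz}{z\bar z}=4\chi,\qquad\int\frac{dz}{z^2\bar z^2}=\frac{8v}{1-v^2}+8\chi .
$$

Using Eq. (5), we arrive at

$$
\sigma=\frac{4\alpha}{s^2}\Big[e^2m^2\,G_0-2em\,h'E^2\,G_1+(h^2+h'^2)E^4\,G_2\Big], \tag{10}
$$

$$
G_0=\frac{(3-v^4)\chi-v(2-v^2)}{1-v^2},\qquad G_1=(1+v^2)\chi-v,\qquad G_2=v-(1-v^2)\chi . \tag{11}
$$

The first term is $\sigma_{\rm BW}$, and all three functions are positive. The result is independent of the polarization of the gamma ray. The axial coupling has no interference term, so it can only increase the absorption.

### C. The optical depth

For a path of length $D$ through blackbody radiation of temperature $\Theta$, the standard absorption integral [19] is

$$
\tau=\frac{D}{8\pi^2E^2}\int\frac{d\omega}{\exp(\omega/\Theta)-1}\int_{4m^2}^{4E\omega}s\,\sigma\,ds .
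$$

Integrating first over $\omega$ gives

$$
\tau=\frac{\alpha\Theta D}{2\pi^2E^2}\Big[e^2m^2I_0-2em\,h'E^2I_1+(h^2+h'^2)E^4I_2\Big], \tag{12}
$$

$$
I_j=-2\int_0^\infty d\chi\;v\,G_j\,\ln\!\big[1-\exp(-y\cosh^2\chi)\big],\qquad y=\frac{m^2}{E\Theta}. \tag{13}
$$

Each $I_j$ increases with $E$.

For the CMB, $\Theta=2.7255$ K and $y=1.112\ \mathrm{PeV}/E$. We take $D=9$ kpc, as in Ref. [15]; the parallax distance is slightly larger, $9.7\pm0.5$ kpc [20]. Define

$$
\xi=\frac{\mathrm{sgn}(e)\,h'}{10^{-16}\,\mathrm{GeV}^{-1}},\qquad \rho=\frac{(h^2+h'^2)^{1/2}}{10^{-16}\,\mathrm{GeV}^{-1}},
$$

so that $|\xi|\le\rho$. With $E$ in PeV, Eq. (12) reads

$$
\tau=\tau_0-\xi\tau_1+\rho^2\tau_2,\qquad \tau_0=2.926\,\frac{I_0}{E^2},\quad\tau_1=3.782\,I_1,\quad\tau_2=1.222\,E^2I_2 . \tag{14}
$$

The integrands in Eq. (13) are even and analytic in $\chi$, so the trapezoidal rule converges exponentially. The six nodes $\chi=0.4,0.8,\dots,2.4$ suffice for evaluation by hand. At 3 PeV, for example,

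$$
I_2=0.0120+0.0834+0.1098+0.0447+0.0034+0.0000=0.2533 ,
$$

and shifting the nodes by half a step gives the same four digits. Table II lists the results. As a check, $\tau_0=1.27$ at 2 PeV reproduces the familiar minimum mean free path of 7 kpc.

| $E$ (PeV) | $\tau_0$ | $\tau_1$ | $\tau_2$ | $P_{3.73}$ | $e^{-\tau}$, case (a) | $e^{-\tau}$, case (b) |
|---|---|---|---|---|---|---|
| 1.0 | 1.006 | 0.257 | 0.036 | 0 | 0.357 | 0.464 |
| 1.5 | 1.212 | 0.673 | 0.204 | 0 | 0.261 | 0.487 |
| 2.0 | 1.270 | 1.200 | 0.633 | $<10^{-8}$ | 0.187 | 0.489 |
| 2.5 | 1.268 | 1.792 | 1.452 | 0.0001 | 0.111 | 0.349 |
| 3.0 | 1.241 | 2.421 | 2.785 | 0.0239 | 0.0486 | 0.143 |
| 3.5 | 1.204 | 3.073 | 4.752 | 0.281 | 0.0143 | 0.0280 |
| 4.0 | 1.164 | 3.736 | 7.466 | 0.737 | 0.0026 | 0.0023 |
| 4.5 | 1.123 | 4.405 | 11.03 | 0.956 | 0.0003 | 0.0001 |

*Table II. Optical depths toward Cygnus X-3. The last three columns are used in Sec. III. Case (a) is $\rho=0.8$, $\xi=0$. Case (b) is $\rho=\xi=1.1$.*

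## III. Upper bounds from Cygnus X-3

LHAASO recorded five photons above 1 PeV from this source, a $6.4\sigma$ signal [15]. The two highest energies are $3.73\pm0.41$ and $3.08\pm0.34$ PeV. The emission varies together with the GeV flux of the binary, which identifies the source and hence the distance. We make two assumptions about these data.

**(i) The number spectrum $\phi(E)=dN/dE$ leaving the source does not increase with $E$ in the PeV range.** Reference [15] excludes a leptonic origin and finds absorption inside the binary to be weak at these energies. For photons from ultrarelativistic neutral pions with any spectrum $Q\ge0$, one has [21]

$$
\phi(E)=2\int_E^\infty Q(E_\pi)\,\frac{dE_\pi}{E_\pi},
$$

which is automatically non-increasing. The assumption is generous, since the measured spectrum falls as $E^{-2.18\pm0.14}$.

**(ii) The acceptance is constant in this range, and the reconstructed energy is log-normal with the quoted 11% width.** A photon of energy $E$ is then reconstructed above $c$ PeV with probability $P_c(E)=\Phi[\ln(E/c)/0.11]$, where $\Phi$ is the normal distribution function.

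We neglect background events and the small infrared contribution to $\tau$. Secondary photons do not refill the beam, because the Galactic magnetic field deflects the pairs within parsecs.

Among events reconstructed above 1 PeV, the fraction reconstructed above 3.73 PeV is the mean of $r=P_{3.73}/P_1$ with weight $\phi\,e^{-\tau}P_1$. The function $r$ increases with $E$ because $\Phi$ is log-concave. By Chebyshev's integral inequality, multiplying a weight by a non-increasing function cannot raise the mean of an increasing one. A flat spectrum is therefore the least constraining, and the fraction is at most

$$
f=\frac{\int e^{-\tau}P_{3.73}\,dE}{\int e^{-\tau}P_1\,dE}. \tag{15}
$$

The probability that the highest of five events reaches 3.73 PeV is then at most $1-(1-f)^5$.

We evaluate Eq. (15) from Table II. For the bell-shaped integrand in the numerator we use the trapezoidal rule. In the denominator we replace $P_1$ by a step at 1 PeV, which changes it by less than 1%, and use Simpson's rule.

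### A. The axial nonminimal coupling

Here $\xi=0$. For case (a), $\rho=0.8$, we find

$$
f=\frac{0.00371}{0.397}=0.0094,\qquad 1-(1-f)^5=0.046 .
$$

A larger $\rho$ multiplies the weight by the decreasing function $\exp[-(\rho^2-0.64)\tau_2]$ and lowers $f$ further. Hence

$$
|\lambda_1T_{\mu\nu}\ell^\mu\ell^\nu|<8\times10^{-17}\ \mathrm{GeV}^{-1}\qquad(95\%\ \text{C.L.}). \tag{16}
$$

The conclusion does not hinge on the precise energy of the highest event. Replacing 3.73 by 3.08 PeV gives $f=0.048$, and the probability that two of five events reach that energy is 0.021.

To compare with the EDM, take an isotropic background, $T_{0i}=T_{i0}=0$ and $T_{ij}=\bar T\delta_{ij}$. Then

$$
T_{\mu\nu}F^\nu{}_\beta\sigma^{\mu\beta}=(T_{00}-\bar T)F_{0j}\sigma^{0j}-\bar TF_{ij}\sigma^{ij}.
$$

The effective EDM and the absorption parameter are therefore

$$
d_e=\lambda_1(T_{00}-\bar T)=\lambda_1\big(\tfrac12T^\mu{}_\mu+\tfrac23S_{00}\big),\qquad h=\lambda_1(T_{00}+\bar T)=\tfrac43\lambda_1S_{00}. \tag{17}
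$$

As Ref. [7] noticed, the EDM fixes only the difference $T_{00}-\bar T$. If the ordinary EDM is assumed to vanish, Ref. [1] gives $|\lambda_1S_{00}|<9.4\times10^{-17}\ \mathrm{GeV}^{-1}$ at 90% C.L. Equation (16) needs no such assumption and gives

$$
|\lambda_1S_{00}|<6.0\times10^{-17}\ \mathrm{GeV}^{-1}\qquad(95\%\ \text{C.L.}). \tag{18}
$$

Combining the two measurements removes the degeneracy. They confine $|\lambda_1T_{00}|$ and $|\lambda_1\bar T|$ simultaneously below $7.2\times10^{-17}\ \mathrm{GeV}^{-1}$.

### B. The non-axial nonminimal coupling

The interference term can now reduce the absorption, and it does so most when $\xi=\rho$. For case (b), $\rho=\xi=1.1$, we find

$$
f=\frac{0.00654}{0.864}=0.0076,\qquad 1-(1-f)^5=0.037 .
$$

For any $\rho\ge1.1$ and $|\xi|\le\rho$, the optical depth differs from that of case (b) by

$$
\Delta=(\rho-1.1)(2.2\,\tau_2-\tau_1)+(\rho-1.1)^2\tau_2+(\rho-\xi)\tau_1 .
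$$

The last two terms are non-decreasing in $E$. The ratio $\tau_1/\tau_2$ falls with $E$ and passes through 2.2 between 1.5 and 2 PeV (Table II). The first term is thus non-positive below that crossing and non-decreasing above it.

It follows that $e^{-\Delta}$ is a non-increasing function plus a non-negative function supported below 2 PeV, where $r<10^{-8}$. Neither piece can raise $f$ above its value in case (b). For any mixture of the two couplings, and either sign, we conclude that

$$
\Big[(\lambda_1T_{\mu\nu}\ell^\mu\ell^\nu)^2+(\lambda_1'T'_{\mu\nu}\ell^\mu\ell^\nu)^2\Big]^{1/2}<1.1\times10^{-16}\ \mathrm{GeV}^{-1}\qquad(95\%\ \text{C.L.}). \tag{19}
$$

For the isotropic LV part, $S'_{ii}=S'_{00}$, this gives

$$
|\lambda_1'S'_{ii}|<8.3\times10^{-17}\ \mathrm{GeV}^{-1}, \tag{20}
$$

about $10^6$ times below the MDM limit of Ref. [7].

### C. Comments and correspondences

Cygnus X-3 lies at right ascension $308.11^\circ$ and declination $40.96^\circ$. Its photons have $\ell^\mu=(1,-0.466,0.594,-0.656)$ in the Sun-centered frame, so no sidereal average is needed. With $S_-=S_{XX}-S_{YY}$ and $S_Q=S_{XX}+S_{YY}-2S_{ZZ}$,

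$$
\begin{aligned}
T_{\mu\nu}\ell^\mu\ell^\nu={}&\tfrac43S_{00}-0.932\,S_{0X}+1.188\,S_{0Y}-1.311\,S_{0Z}\\
&-0.554\,S_{XY}+0.611\,S_{XZ}-0.779\,S_{YZ}-0.068\,S_--0.048\,S_Q .
\end{aligned} \tag{21}
$$

One source constrains one such combination for each coupling. Table III follows the usual practice [4] of keeping one component at a time.

| Component | Axial, this work | Axial, earlier | Non-axial, this work | Non-axial, earlier |
|---|---|---|---|---|
| $S_{00}$ | 0.60 | 0.94 [1] | 0.83 | $1.2\times10^6$ [7] |
| $S_{0X}$ | 0.86 | $(2\times10^6)$ | 1.2 | (13) |
| $S_{0Y}$ | 0.68 | $(2\times10^6)$ | 0.93 | (13) |
| $S_{0Z}$ | 0.62 | $(2\times10^6)$ | 0.84 | (13) |
| $S_{XY}$ | 1.5 | (13) | 2.0 | $2\times10^6$ [9] |
| $S_{XZ}$ | 1.4 | (13) | 1.8 | $1\times10^6$ [9] |
| $S_{YZ}$ | 1.1 | (13) | 1.5 | $1\times10^6$ [9] |
| $S_-$ | 12 | none | 17 | $4\times10^6$ [9] |
| $S_Q$ | 17 | see text | 23 | $\gtrsim10^6$ [6,9] |

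*Table III. Direct limits on $|\lambda_1S|$ and $|\lambda_1'S'|$, in units of $10^{-16}\ \mathrm{GeV}^{-1}$ with $e^2=4\pi\alpha$. Parentheses mark the prospective values of Ref. [7], which require a spin measurement perpendicular to the applied field.*

The Penning-trap entries use the magnetic Hamiltonian $-\lambda_1'(T'_{ll}\delta_{ij}-T'_{ij})B^i\sigma^j$ of Ref. [7]. It identifies the anisotropic part of $\tilde b_F^{(JK)}$ in Ref. [9] with that of $\lambda_1'S'_{JK}$, up to a sign.

The axial $S_Q$ survives sidereal averaging and contributes to EDM measurements, so we claim no improvement for it. For the other seven anisotropic axial components we know of no earlier limit from a completed experiment.

The non-axial coupling also induces the dimension-four photon coefficient $K_F$ at one loop [11]. Rescaled to current trapped-ion data [22], the estimate of Ref. [11] becomes about $10^{-15}\ \mathrm{GeV}^{-1}$. With the nuclear limits of Ref. [23] it would fall well below Table III for the anisotropic non-axial components. That estimate is a naturalness argument, because the induced term is divergent and its renormalized value is a free parameter. It has no axial counterpart, since the corresponding operator $S_{\mu\nu}F^\nu{}_\beta\tilde F^{\mu\beta}\propto S^\mu{}_\mu$ vanishes.

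Our limits scale approximately as $D^{-1/2}E^{-1.7}$, so a 10% overestimate of the photon energies would weaken them by about 20%. The new vertex would also shorten the first steps of the air shower. We have used the published energies without modeling that effect. These uncertainties matter for the factor of 1.6 gained over the EDM in Eq. (18), but not for the gains over the Penning-trap limits.

## IV. Range of validity and other couplings

### A. Higher orders

The size of loop corrections is measured by the lowest-order probability that the new vertex dissociates the photon into a virtual pair. From the first trace in Eq. (8), it is

$$
\zeta=\frac1{16\pi^2}\int_0^1dz\int_{m^2/z\bar z}^\infty\frac{ds}{s^2}\;8z\bar z\,|\mathbf w|^2=\frac{|\mathbf w|^2}{60\pi^2m^2}. \tag{22}
$$

At 3.73 PeV, $\zeta=0.0125\,\rho^2$. This equals 0.008 and 0.015 at the limits (16) and (19), so the tree approximation is accurate there. It remains reasonable up to $\rho\simeq4$, where $\zeta=0.2$ and $\tau\gtrsim80$.

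For much larger couplings the highest-energy photons would interact strongly, and Eq. (10) would not describe them. Reading our results as upper limits therefore assumes that a still stronger coupling does not make the Galaxy transparent again. We have not proved this, but two observations support it.

First, a stronger coupling makes the source opaque at lower energies, where perturbation theory still holds. For $4\lesssim\rho\lesssim350$, the energy at which $\zeta=0.2$ lies between 0.4 and 3.73 PeV, and Eq. (14) gives $\tau>25$ there. LHAASO detects the source both in the 0.4–1 PeV band and above 1 PeV. For still larger $\rho$, Eq. (12) would have to be applied to infrared targets, which we have not done.

Second, summing the chain of vacuum-polarization insertions divides the cross section by approximately $1+\zeta$. The PeV optical depth then saturates at several hundred as $\rho$ grows.

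For the axial $S_{00}$ taken alone the assumption is unnecessary, because the EDM already excludes the strongly coupled region.

### B. The remaining couplings

The antisymmetric parts can be removed by a field redefinition of the kind catalogued in Ref. [8]. Let $\Omega$ be a constant matrix with $\gamma^0\Omega^\dagger\gamma^0=\Omega$, and substitute $\Psi\to\Psi+i(i\hat D+m)\Omega\Psi$. Since

$$
(i\hat D-m)(i\hat D+m)=-D^2-m^2-\tfrac e2\sigma^{\mu\nu}F_{\mu\nu},
$$

the first-order change of the Lagrangian is, up to a total derivative,

$$
\delta\mathcal L=\tfrac{ie}{2}\,\bar\Psi\,[\Omega,\sigma^{\mu\nu}F_{\mu\nu}]\,\Psi . \tag{23}
$$

For antisymmetric $a_{\mu\nu}$ one has $[a_{\mu\nu}\sigma^{\mu\nu},\sigma^{\alpha\beta}F_{\alpha\beta}]=8i\,a_{\mu\nu}F^\nu{}_\beta\sigma^{\mu\beta}$. The choice

$$
\Omega=\frac1{4e}\big(\lambda_1'T'_{\mu\nu}-i\lambda_1T_{\mu\nu}\gamma_5\big)\sigma^{\mu\nu}
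$$

therefore cancels both antisymmetric parts in Eq. (1). The LV part of the $\lambda_4$ coupling of Ref. [7] is the same commutator. None of these terms has a first-order effect in electrodynamics, so Table III covers the observable LV content of the $\lambda_1$, $\lambda_1'$ and $\lambda_4$ couplings. The $\lambda_3$ coupling of that paper gains only one power of the boost, and we obtain no useful limit on it.

Equation (9) also holds for the general operator $-\frac14H_F^{(5)\mu\nu\alpha\beta}\bar\Psi\sigma_{\mu\nu}\Psi F_{\alpha\beta}$. The leading term of the expansion (3) then contains one factor of $n$ in each antisymmetric pair of indices. The vertex keeps the form $e\hat\epsilon-\hat n\hat w$, with $w_a=H_F^{(5)\mu\nu\alpha\beta}k_\mu t_{a\nu}k_\alpha\epsilon_\beta$.

## V. Conclusion and final remarks

We have computed pair production by a high-energy photon in the presence of the axial and non-axial CPT-even dimension-five couplings. The new vertex competes with the ordinary one when $\lambda TE^2$ is a few times $|e|m$. At PeV energies this happens near $\lambda T\sim10^{-16}\ \mathrm{GeV}^{-1}$.

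The photons from Cygnus X-3 then give the limits (16) and (19), with no assumption on the source spectrum beyond its being non-increasing. Subject to the condition in Sec. IV A, the direct limits on the non-axial coupling improve by five to six orders of magnitude, and seven anisotropic axial components are constrained by existing data. The isotropic axial component is limited to $6\times10^{-17}\ \mathrm{GeV}^{-1}$, independently of the ordinary EDM.

Sources in other directions would constrain other combinations in Eq. (21) and so relax the restriction to one component at a time. A 10 PeV photon from a similar distance would strengthen the limits by a further factor of about five.

## References

[1] T. S. Roussy et al., Science **381**, 46 (2023).

[2] X. Fan, T. G. Myers, B. A. D. Sukra and G. Gabrielse, Phys. Rev. Lett. **130**, 071801 (2023).

[3] D. Colladay and V. A. Kostelecký, Phys. Rev. D **55**, 6760 (1997); **58**, 116002 (1998).

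[4] V. A. Kostelecký and N. Russell, Rev. Mod. Phys. **83**, 11 (2011), updated as arXiv:0801.0287.

[5] R. Casana, M. M. Ferreira Jr., E. Passos, F. E. P. dos Santos and E. O. Silva, Phys. Rev. D **87**, 047701 (2013).

[6] J. B. Araujo, R. Casana and M. M. Ferreira Jr., arXiv:1505.05592.

[7] J. B. Araujo, R. Casana and M. M. Ferreira Jr., arXiv:1604.03577.

[8] Y. Ding and V. A. Kostelecký, Phys. Rev. D **94**, 056008 (2016).

[9] Y. Ding, Symmetry **11**, 1220 (2019); reviewed in Y. Ding, T. D. Olewiler and M. F. Rawnak, Symmetry **13**, 1703 (2021).

[10] R. Casana, M. M. Ferreira Jr., R. V. Maluf and F. E. P. dos Santos, Phys. Rev. D **86**, 125033 (2012).

[11] R. Casana, M. M. Ferreira Jr., R. V. Maluf and F. E. P. dos Santos, arXiv:1302.2375.

[12] T. Jacobson, S. Liberati and D. Mattingly, Ann. Phys. **321**, 150 (2006).

[13] G. Rubtsov, P. Satunin and S. Sibiryakov, Phys. Rev. D **86**, 085012 (2012).

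[14] J. M. Carmona et al., arXiv:2404.07842.

[15] LHAASO Collaboration, "Cygnus X-3: A variable petaelectronvolt γ-ray source," arXiv:2512.16638.

[16] Z. Cao et al. (LHAASO Collaboration), arXiv:2611.14028.

[17] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D **3**, 1382 (1971).

[18] G. Breit and J. A. Wheeler, Phys. Rev. **46**, 1087 (1934).

[19] R. J. Gould and G. P. Schréder, Phys. Rev. **155**, 1404 (1967).

[20] M. J. Reid and J. C. A. Miller-Jones, Astrophys. J. **959**, 85 (2023).

[21] F. W. Stecker, *Cosmic Gamma Rays*, NASA SP-249 (1971).

[22] L. S. Dreissen, C.-H. Yeh, H. A. Fürst, K. C. Grensemann and T. E. Mehlstäubler, arXiv:2206.00570.

[23] V. V. Flambaum and M. V. Romalis, Phys. Rev. Lett. **118**, 142501 (2017).
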